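\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\NN{\mathcal N}
\def\one{\boldsymbol 1}
\def\d{\mathrm d}
\def\TV{d_{\mathrm{TV}}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[The local REM conjecture at all energies]
{Poisson level statistics in disordered systems: the local REM conjecture at all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{local REM conjecture, level statistics, spin glasses, XY chain}

\begin{abstract}
We consider discrete systems whose energy is linear in a family of random
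couplings with a regular law. Bauke and Mertens conjectured that the spectrum
of such a system is locally that of the Random Energy Model. For spin glasses
this was known at sub-extensive energies, and with a deterministic
normalization it can fail beyond them. We prove that, once the levels are
unfolded by the density of the sample itself, the conjecture holds wherever
their number exceeds a quasi-polynomial threshold. Nothing is assumed about the
geometry of the model or about its Gibbs measure. The result covers the
Edwards--Anderson, Sherrington--Kirkpatrick and $p$-spin models at every energy
density strictly inside the spectrum, and it holds for the spacings of a single
sample. It also gives Poisson statistics for the many-body spectrum of the
quantum XY chain with random fields and couplings.
\end{abstract}
\maketitle

\section{Introduction and results}

A spin glass on $N$ sites has exponentially many energy levels, all built from
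polynomially many random couplings. The levels are therefore tied together by a
huge number of exact linear relations. Bauke and Mertens \cite{BM04}, following
work on number partitioning \cite{BFM04}, conjectured that none of this is
visible on the scale of the level spacing. Near a given energy the levels should
form a Poisson process, and the configurations of adjacent levels should be
unrelated, as in the Random Energy Model (REM). They proposed this for the
Edwards--Anderson (EA) model and, more generally, as a universal property of
discrete systems with continuous disorder. It is known as the
\emph{local REM conjecture}.

For number partitioning it was proved by Borgs, Chayes, Mertens and Nair
\cite{BCMN09}, extending \cite{BCP01}. Bovier and Kurkova \cite{BK06a} proved it
for mean-field and short-range spin glasses, and Kurkova \cite{Kur08} for
directed polymers. These theorems concern energies $o(N)$, that is, infinite
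temperature, and they rescale the levels by their \emph{expected} density. In
that form the conjecture does not extend: it fails in the
Sherrington--Kirkpatrick (SK) model at energies of order $N$ \cite{BCMN09}.
Extensive energies have been treated in the hierarchical GREM, where mixed
Poisson processes appear \cite{BK06b}, and after discarding all but a sparse
random set of configurations, see \cite{BGK08} and the recent paper \cite{CF26}.

At extensive energies the density of levels is itself random. The natural
question is then whether the conjecture holds when each sample is unfolded by its
own density. To our knowledge this was open for the EA and SK models at every
non-zero energy density. We show that the answer is yes, for these and for all
other models with linear, sufficiently regular disorder.

We first describe the class of models. Let $M\to\infty$ be the number of
couplings and let $q$ be a fixed integer. The \emph{configurations} form an
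arbitrary set $\Omega=\Omega_M\subset\{-q,\dots,q\}^M$, and the Hamiltonian is
\begin{equation}\label{e:H}
 H(v)=H_0(v)+J\cdot v,\qquad v\in\Omega .
\end{equation}
Here $H_0$ is a deterministic function and $J$ is a random vector in $\R^M$. We
assume that, for some constant $B\ge1$,
\begin{equation}\label{e:A}
 \max|H_0|\le M^B,\qquad \P[|J|>M^B]\to0,\qquad
 \sup_{|y|\le M^{-B}}\TV(J+y,J)\le\frac1M ,
\end{equation}
where $\TV$ is the total variation distance between the laws. The conditions on
$J$ hold for i.i.d.\ couplings with a density of bounded variation and a finite
first moment, also after multiplication by a power of $M$. Independence is not
required.

A spin glass $H(\sigma)=\sum_eJ_e\prod_{i\in e}\sigma_i$ has the form
\eqref{e:H} with $v=(\prod_{i\in e}\sigma_i)_e$. Spin configurations with the
same $v$, such as $\pm\sigma$ in the SK model, are counted once. Directed
polymers, random assignment and the travelling salesman problem with independent
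costs are obtained by taking for $\Omega$ a set of indicator vectors. The term
$H_0$ allows for the random field Ising model, and indeed for any polynomially
bounded interaction in a random field.

Let $E_1\le E_2\le\dots$ be the levels $H(v)$, $v\in\Omega$, and let $\NN(I)$ be
the number of levels in $I$. We use the scales
\begin{equation}\label{e:scales}
 \ell=\log M,\qquad \eta=e^{-\ell^2},\qquad r=e^{-\ell^{5/2}},\qquad L=e^{\ell^3},
\end{equation}
and define the density of the sample by
\[
 \rho(u)=\frac{\NN([u-r,u+r])}{2r}.
\]
A closed interval $I$ is \emph{admissible} if $|I|\ge\eta$ and $\NN(I)\ge L$. Let
$e_1,e_2,\dots$ be i.i.d.\ mean-one exponential variables. Expressions involving
levels beyond the top of the spectrum are set to zero. Our main result describes
the spacings of one sample.

\begin{theorem}\label{t:main}
Assume \eqref{e:A}. For every $k$ and every bounded continuous $F:\R^k\to\R$,
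\[
 \sup_{I\text{ admissible}}\bigg|\frac1{\NN(I)}\sum_{i:E_i\in I}
 F\Big(\big(\rho(E_i)(E_{i+j}-E_{i+j-1})\big)_{j\le k}\Big)-\E F(e_1,\dots,e_k)\bigg|
\]
tends to zero in probability.
\end{theorem}

The conjecture was originally stated at a fixed energy, and it includes a claim
about the configurations. Let $v_1(u),v_2(u),\dots$ be the configurations of the
successive levels in $[u,\infty)$. For $\varphi:\Omega^k\to[0,1]$, let
$\langle\varphi\rangle_u$ be the mean of $\varphi$ over $k$ independent samples
from the microcanonical measure with weights proportional to
\[
 \exp\big(-(H(v)-u)^2/2\theta^2\big),\qquad \theta=r^2 .
\]

\begin{theorem}\label{t:fixed}
Assume \eqref{e:A} and $H_0=0$. Let $E=E_M$ be deterministic, with
$|E|\ge M^{-B}$ and
\begin{equation}\label{e:many}
 \P\big[\NN([E-r,E+r])\ge L\big]\to1 .
\end{equation}
Then $\sum_v\delta_{\rho(E)(H(v)-E)}$ converges in law to the Poisson process of
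intensity one on $\R$. Moreover, with $v_i=v_i(E)$, for all bounded continuous
$F$ and all deterministic $\varphi=\varphi_M:\Omega^k\to[0,1]$,
\[
 \E\Big[F\big((\rho(E)(H(v_i)-E))_{i\le k}\big)\varphi(v_1,\dots,v_k)\Big]
 -\E F\big((e_1+\dots+e_i)_{i\le k}\big)\,\E\langle\varphi\rangle_E\to0 .
\]
\end{theorem}

We give two applications. In the first, the $J_e$ are independent centered
Gaussians. In the EA model $e$ runs over the edges of a $d$-dimensional discrete
torus with $N$ sites, and $\Var J_e=1$. In the $p$-spin model, $p\ge2$, it runs
over the $p$-subsets of $\{1,\dots,N\}$, and $\Var J_e=N^{1-p}$.

\begin{corollary}\label{c:sg}
In the EA model in any dimension, and in the $p$-spin model for any $p\ge2$,
Theorem~\ref{t:main} applies. The conclusions of Theorem~\ref{t:fixed} hold
whenever $N^{-1}\le|E|\le(1-\delta)\,\E\max H$ for some fixed $\delta>0$.
\end{corollary}

The second application is quantum mechanical. Poisson spacings are expected for
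generic integrable systems \cite{BT77} and are a standard numerical signature of
many-body localization \cite{OH07}. For quadratic Fermi operators they were
observed numerically in \cite{CMM17}. Consider the chain of $M$ spins
\begin{equation}\label{e:XY}
 \frac12\sum_{i=1}^Ma_i(1+\sigma^z_i)
 +\frac12\sum_{i=1}^{M-1}b_i(\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1}).
\end{equation}

\begin{corollary}\label{c:xy}
Let $(a_i)$ and $(\log b_i)$ be two independent i.i.d.\ sequences with compactly
supported densities of bounded variation. Then the conclusion of
Theorem~\ref{t:main} holds for the $2^M$ eigenvalues of \eqref{e:XY}.
\end{corollary}

\begin{remark}
The scales \eqref{e:scales} are not optimized. However, $L$ cannot be replaced in
general by a power of $M$. If $|\Omega|=M^k$, $H_0$ takes the values
$1,\dots,M^k$, and $J$ is uniform on $[0,M^{-2}]^M$, then the spectrum is rigid.
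Some condition on $|E|$ is needed in Theorem~\ref{t:fixed}, because the spectrum
is symmetric about zero when $\Omega=-\Omega$. We make no claim about
\eqref{e:XY} with constant $b_i$, or about interacting quantum chains.
\end{remark}

These results show that the local statistics do not feel the phase of the model.
Theorem~\ref{t:main} applies to the whole spectrum and also to its lowest $L$
levels, so it holds well inside the spin glass phase. The phase shows up in
$\rho$ and in $\langle\cdot\rangle_E$. For instance, the overlap of two adjacent
levels need not vanish: by Theorem~\ref{t:fixed} it has the law of the overlap of
two independent microcanonical samples.

The idea of the proof comes from the work of Ben Arous, Bovier and \v Cern\'y
\cite{BBC08} on aging in the $p$-spin model. They replace the correlated energies
by an auxiliary process with built-in independence, estimate the difference by
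Gaussian interpolation, and control the badly correlated terms by a separate
counting argument. We follow this scheme, with one essential change. Removing all
correlations would alter the density of levels. We therefore freeze the disorder
up to a very small Gaussian component, and interpolate inside that component
only. The auxiliary process is a REM whose means are the true levels, so it has
the right density, whatever that density is.

Three things have to be shown. Section~\ref{s:density} proves that the density is
nearly constant on most short intervals. Section~\ref{s:comp} carries out the
comparison, which works for tuples of linearly independent configurations. The
dependent tuples must be counted inside an energy shell about which nothing is
known. Section~\ref{s:rel} shows that they are rare in \emph{every} set of
configurations. The theorems and corollaries are proved in Section~\ref{s:conv}.

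Several other ingredients have precedents. Tuples are sorted by rank in
\cite{BCMN09,BK06a}, where they are counted in the full configuration space.
Variance bounds for correlation sums come from the metric theory of sequences
modulo one \cite{RS98,RZ02}, and \cite{ALL17} shows the role of additive energy
there. The count in Section~\ref{s:rel} extends, with a non-explicit exponent,
the bound of Kane and Tao \cite{KT17} on the additive energy of subsets of the
cube.

\section{Behavior of the density of levels}\label{s:density}

We start with some conventions. We write ``w.h.p.'' for ``with probability
tending to one''. Constants $c,C$ may depend on $q$, $B$ and on fixed parameters
such as $k$. The letter $Q$ stands for a quantity $e^{C\ell^2}$ which may change
from line to line. For all $a,b>0$,
\[
 Qr^a\to0,\qquad r^{-a}L^{-b}\to0,\qquad\text{and}\qquad |\Omega|\le e^{CM}.
\]
We append to each $v$ a coordinate equal to $1$, and to $J$ an independent
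coordinate uniform on $[0,1]$. This only translates the spectrum, and it makes any
two distinct configurations linearly independent. W.h.p.\ all levels lie in
$[-M^{B+1},M^{B+1}]$, so we only consider energies of modulus at most $2M^{B+1}$.

Let $G$ be an independent standard Gaussian vector and let $s\le M^{-B-1}$. By
\eqref{e:A}, $\TV(J+sG,J)\le C/M$. Thus, at a cost $C/M$ in probability, we may
replace the levels by
\begin{equation}\label{e:x}
 x_v=H(v)+s\,G\cdot v
\end{equation}
and argue conditionally on $J$. Except with probability $e^{-cM}$ we have
$|G|\le2\sqrt M$, and then
\begin{equation}\label{e:move}
 |x_v-H(v)|\le sM^2/10\qquad\text{for all }v .
\end{equation}

We call $u\in\R$ \emph{regular} if $\rho(u)\ge\sqrt L$ and, for all intervals
$I'\subset[u-4r,u+4r]$,
\begin{equation}\label{e:reg}
 \big|\NN(I')-\rho(u)|I'|\big|\le M^{-1/2}\rho(u)\,(|I'|+r^3).
\end{equation}

\begin{proposition}\label{p:reg}
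W.h.p.\ the following hold, with uniform $o(\cdot)$ terms.
\begin{enumerate}
\item[(a)] In every admissible interval $I$, all but $o(\NN(I))$ of the levels are
regular points, and every subinterval of length at most $r$ contains $o(\NN(I))$
levels.
\item[(b)] In every interval of length $\eta$, the points $u$ which satisfy
$\NN([u-2r,u+2r])\ge L$ and are not regular have Lebesgue measure $o(\eta)$.
\end{enumerate}
\end{proposition}

The proof rests on a polynomial approximation of the counting function
$\NN(u)=\NN((-\infty,u])$. Put
\[
 r_j=\eta M^{-10j},\qquad 0\le j\le j_*=\lceil20\ell\rceil .
\]
All these scales are at least $1/Q$, and so are much larger than $r$.

\begin{lemma}\label{l:poly}
W.h.p., for all $j\le j_*$ and all $E$ there is a real polynomial $P$ of degree at
most $M^4$ such that
\[
 |\NN(u)-P(u)|\le Q\,\NN([E-r_j,E+r_j])^{1/2}\qquad\text{for }|u-E|\le r_j/2 .
\]
\end{lemma}

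\begin{proof}
It suffices to treat each $j$ with failure probability $C/M$. Use \eqref{e:x} with
$s=r_j/M^2$. For $E_0\in(r_j/10)\mathbb Z$ let
$A=\{v:|H(v)-E_0|\le0.8r_j\}$ and $n=|A|$. This set depends only on $J$. Suppose
that \eqref{e:move} holds and $|E-E_0|\le r_j/20$. Then $A$ contains all $v$ with
$|x_v-E|\le r_j/2$, and $|x_v-E|\le r_j$ for all $v\in A$. So it is enough to
approximate $\NN_A(u)=\#\{v\in A:x_v\le u\}$ within $Q\sqrt n$. We may assume
$n\ge1$.

Let $\psi$ have a smooth even Fourier transform with values in $[0,1]$, equal to
$1$ on $[-1,1]$ and supported in $[-2,2]$. Define
\[
 f(u)=\sum_{v\in A}\int_{-\infty}^{M(u-x_v)/s}\psi(y)\,\d y .
\]
Then $|f^{(m)}|\le n(2M/s)^m$ for $m\ge1$. Esseen's smoothing inequality
\cite[XVI.3]{Fel71}, in the variable $u/s$ and with frequency cutoff $nM$, gives
\[
 \sup_u|\NN_A(u)-f(u)|\le C+C\int_M^{nM}\Big|\sum_{v\in A}e^{itx_v/s}\Big|\frac{\d t}t .
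\]
Distinct configurations are at distance at least one. Hence, for $t\ge M$,
\[
 \E_G\Big|\sum_{v\in A}e^{itx_v/s}\Big|^2\le\sum_{v,w\in A}e^{-t^2|v-w|^2/2}
 \le n+n^2e^{-M^2/2}\le2n .
\]
Thus $\E_G\sup|\NN_A-f|\le CM\sqrt n$. There are at most $Q$ values of $E_0$. By
Markov's inequality, $\sup|\NN_A-f|\le Q\sqrt n$ for all of them, except with
probability $1/M$. Finally, on $|u-E|\le r_j/2$ the Taylor polynomial of $f$ at
$E$ of degree $M^4$ has error at most $n(e/M)^{M^4}\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reg}]
We work on the event of Lemma~\ref{l:poly}. The following criterion is immediate
from \eqref{e:reg}. A point $u$ is regular if there are $n\ge L$ and $P$ with
$P'(u)\ge n^{0.8}$ such that
\begin{equation}\label{e:crit}
 |\NN-P|\le Q\sqrt n\quad\text{and}\quad P'=(1+O(1/M))P'(u)
 \qquad\text{on }[u-4r,u+4r].
\end{equation}

(a) Let $I=[a,b]$ and $n=\NN(I)$. We first show that the spectrum is not much
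denser just outside $I$. Let $n_j=\NN([b-r_j,b+r_j])$, and let $P$ be the
polynomial for $E=b$ and scale $j$. On $[b-r_j/2,b]\subset I$ we have
$|P-\NN(b)|\le n+Q\sqrt{n_j}$. By Chebyshev's extremal property, a polynomial of
degree $D$ bounded by $1$ on $[-1,1]$ is bounded by $e^{D\sqrt{2x}}$ on
$[-1,1+x]$. Taking $D=M^4$ and $x=4M^{-10}$, we see that our bound extends to
$b+r_{j+1}$ at the cost of a factor $2$. Therefore
\[
 n_{j+1}\le4n+Q\sqrt{n_j}.
\]
The sequence $n_j$ is non-increasing, and $n_{j+1}\le\max(8n,n_j^{2/3})$ whenever
$n_j\ge L$. Since $n_0\le e^{CM}$, we get $n_{j_*}\le8n$. The same argument
applies at $a$. With $r_*=r_{j_*}$, it follows that
$\NN([E-r_*,E+r_*])\le17n$ for all $E\in I$.

Cover $I$ by at most $Q$ intervals $[E-r_*/4,E+r_*/4]$, $E\in I$. On
$[E-r_*/2,E+r_*/2]$ the corresponding polynomial has error at most $Q\sqrt n$ and
oscillation at most $18n$. Markov's inequality for polynomials gives
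$|P'|,|P''|\le Qn$ there. So an interval of length $r$ contains at most
$Qnr+Q\sqrt n=o(n)$ levels. By \eqref{e:crit}, each point of a covering interval
with $P'(u)\ge r^{1/2}n$ is regular. The remaining points of that interval form at
most $M^4$ intervals, which together contain at most $r^{1/2}n+Q\sqrt n$ levels.
Summing over the cover gives $o(n)$.

(b) For $j<j_*$, tile the line by intervals of length $r_j/2$. Consider a tile
with center $E$ and $n=\NN([E-r_j,E+r_j])\ge L$, and its polynomial $P$. As above,
$|P'|\le Qn\le e^{CM}$ on $[E-r_j/2,E+r_j/2]$. The function
$\log\max(P',n^{0.8})$ has at most $M^4$ intervals of monotonicity, so its total
variation on this interval is at most $CM^5$. Call a point $u$ of the tile
\emph{exceptional} if this function oscillates by more than $1/M$ on
$[u-2r_{j+1},u+2r_{j+1}]$. These points have measure at most
$CM^6r_{j+1}=CM^{-4}r_j$. Over all $j$, they occupy a fraction $o(1)$ of any
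interval of length $\eta$.

Suppose that $u$ is neither regular nor exceptional for any $j$, and that
$\NN([u-2r,u+2r])\ge L$. Put $m_j=\NN([u-2r_j,u+2r_j])$. The tile of $u$ at scale
$j$ satisfies $L\le m_{j+1}\le n\le m_j$. By \eqref{e:crit} we must have
$P'(u)<2n^{0.8}$. Then $P'\le3n^{0.8}$ on $[u-2r_{j+1},u+2r_{j+1}]$, and
\[
 m_{j+1}\le n^{0.8}+Q\sqrt n\le m_j^{0.9}.
\]
Hence $\log m_{j_*}\le CM\,0.9^{20\ell}<1$, which contradicts $m_{j_*}\ge L$.
\end{proof}

\section{Comparison of the real and the independent process}\label{s:comp}

We cut the energy axis into \emph{blocks} $I=[mr,(m+1)r)$, $m\in\mathbb Z$, and
write $\Av_I$ for the average over $u\in I$. A block is \emph{regular} if it
contains a regular point. For such a block let $\Delta_I$ be the integer power of
$1+1/M$ closest to the mean spacing $r/\NN(I)$. By \eqref{e:reg},
\begin{equation}\label{e:Delta}
 \Delta_I\,\rho(u)=1+o(1)\qquad\text{uniformly in }u\in I .
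\end{equation}

A tuple of configurations is \emph{free} if it is linearly independent. Fix $k$,
$T>0$, intervals $B_1,\dots,B_k\subset[0,T]$, and deterministic functions
$\varphi=\varphi_M:\Omega^k\to[0,1]$. For a family of levels $x=(x_v)$ define the
correlation sum
\begin{equation}\label{e:S}
 S(u,\Delta;x)=\sum_{(v_1,\dots,v_k)\text{ free}}\varphi(v_1,\dots,v_k)
 \prod_{i=1}^k\one\{x_{v_i}\in u+\Delta B_i\}.
\end{equation}
Let $X(u,\Delta)$ be the set of configurations whose level lies in
$[u,u+T\Delta]$. Let $D_k(u,\Delta)$ be the number of free $k$-tuples from
$X(u,\Delta)$ whose span contains a further element of $X(u,\Delta)$. The
following proposition is the central step.

\begin{proposition}\label{p:comp}
The maxima over all regular blocks $I$ of
\[
 \Big|\Av_IS(u,\Delta_I;H)-\prod_{i=1}^k|B_i|\,\Av_I\langle\varphi\rangle_u\Big|
 \qquad\text{and}\qquad \Av_ID_k(u,\Delta_I)
\]
tend to zero in probability.
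\end{proposition}

The tuples that are not free are controlled by the next statement, which is proved
in Section~\ref{s:rel}.

\begin{proposition}\label{p:rel}
For every $m$ there are $c,C>0$, depending only on $m$ and $q$, such that for
every $A\subset\Omega$:
\begin{enumerate}
\item[(a)] the span of $m$ elements of $A$ contains at most $C$ elements of $A$;
\item[(b)] at most $C|A|^{m-c}$ free $m$-tuples from $A$ have a further element of
$A$ in their span.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{p:comp}]
We use \eqref{e:x} with $s=r/M^2$. Regularity, $\Delta_I$, $D_k$ and
$\langle\cdot\rangle_u$ now refer to the levels $x$. For a block $I$ let
\[
 A=\{v:\operatorname{dist}(H(v),I)\le2r\},\qquad n=|A| .
\]
If \eqref{e:move} holds, then $A$ contains all $v$ with
$\operatorname{dist}(x_v,I)\le r$. If moreover $I$ is regular, then \eqref{e:reg}
shows that $\Delta=\Delta_I$ satisfies
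\begin{equation}\label{e:pairs}
 n\ge L^{1/3},\qquad 1/2\le n\Delta/r\le7 .
\end{equation}
Condition on $J$. There are at most $M^C/r$ pairs $(I,\Delta)$ that satisfy
\eqref{e:pairs} with $\Delta$ a power of $1+1/M$. We fix one of them and restrict
the sum \eqref{e:S} to tuples from $A$. Note that $\Delta/s\le7M^2/n$.

Let $\xi_v$ be i.i.d.\ standard Gaussians and define the interpolating process
\[
 x^h_v=x_v+\sqrt h\,\theta\,\xi_v,\qquad h\in[0,1].
\]
Thus $x^0$ is the real process, while the levels $x^1_v$ are independent given $x$.
Let
\[
 Y=\Av_I\big[S(u,\Delta;x^0)-\E_\xi S(u,\Delta;x^1)\big].
\]
We claim that
\begin{equation}\label{e:var}
 \E_GY^2\le M^Cr^2 .
\end{equation}

To expand the square, let $\tilde x^h$ be defined with the same $G$ and an
independent copy of $\xi$. For free $k$-tuples $\mathbf v,\mathbf w$ from $A$ and
$u,u'\in I$, put
\[
 \Phi(h,h')=\P\big[x^h_{v_i}\in u+\Delta B_i,\ \tilde x^{h'}_{w_i}\in u'+\Delta B_i
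 \text{ for all }i\,\big|\,J\big].
\]
Then $\E_GY^2$ is at most the sum over $\mathbf v,\mathbf w$ of the average over
$u,u'$ of
\begin{equation}\label{e:four}
 |\Phi(0,0)-\Phi(1,0)-\Phi(0,1)+\Phi(1,1)| .
\end{equation}
The Gram matrix $\Gamma$ of a free $m$-tuple has integer entries of size $O(M)$.
Hence
\begin{equation}\label{e:gram}
 \det\Gamma\ge1,\qquad\|\Gamma^{-1}\|\le CM^m .
\end{equation}
In particular the corresponding levels $x^h_v$ have a joint density bounded by
$s^{-m}$.

Suppose first that the $2k$-tuple $(\mathbf v,\mathbf w)$ is free. Then
$\Phi(h,h')$ is the integral of a Gaussian density $p$ over a box of volume at
most $(T\Delta)^{2k}$. The covariance of $p$ is
$s^2\Gamma+\theta^2\operatorname{diag}(h,\dots,h,h',\dots,h')$. The Gaussian
interpolation formula and \eqref{e:gram} give
\[
 \frac{\partial p}{\partial h}=\frac{\theta^2}2\sum_{i=1}^k\frac{\partial^2p}{\partial y_i^2},
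 \qquad
 \Big|\frac{\partial^2p}{\partial y_i^2}\Big|\le Cs^{-2k-2}M^{2k}.
\]
So \eqref{e:four} is at most $M^C(\theta/s)^2(\Delta/s)^{2k}$. There are at most
$n^{2k}$ such terms and $\theta/s=rM^2$. Their total is at most $M^Cr^2$.

Now suppose that $(\mathbf v,\mathbf w)$ has rank $m<2k$. We bound the four
probabilities separately. By Proposition~\ref{p:rel}(a) there are at most
$Cn^{2k-1}$ such pairs. If $h=1$ or $h'=1$, integrating first over the
corresponding noise gives $\Phi(h,h')\le C(\Delta/\theta)^k(\Delta/s)^k$. These
terms contribute at most $M^Cr^{-k}/n$.

Keeping only the constraints on a basis gives $\Phi(0,0)\le C(\Delta/s)^m$. There
are two cases. If $(\mathbf v,\mathbf w)$ has more than $m$ distinct entries, then
Proposition~\ref{p:rel} leaves at most $Cn^{m-c}$ choices for it, and the
contribution is at most $M^Cn^{-c}$. If it has exactly $m$ distinct entries, there
are at most $Cn^m$ choices, and $v_i=w_j$ for some $i,j$. Then $\Phi(0,0)=0$
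unless $|u-u'|\le T\Delta$, so the average over $u,u'$ gains a factor
$C\Delta/r\le C/n$. The contribution is at most $M^C/n$. Since $n\ge L^{1/3}$, all
these bounds are $o(r^2)$, and \eqref{e:var} follows.

By Chebyshev's inequality and a union bound, w.h.p.\ $|Y|\le r^{1/4}$ for all
pairs $(I,\Delta)$ satisfying \eqref{e:pairs}.

It remains to compute the correlation sum of the independent process in a regular
block, with $\Delta=\Delta_I$. Let $g$ be the density of $\theta\xi_v$. Then
\[
 \P_\xi[x^1_v\in u+\Delta B_i]=\Delta|B_i|\,g(x_v-u)+O(\Delta^2/\theta^2).
\]
The total effect of the error terms is at most $Cn^k(\Delta/\theta)^{k+1}=o(1)$.
Adding the tuples that are not free costs at most
$Cn^{k-1}(\Delta/\theta)^k=o(1)$. The configurations outside $A$ have
$|x_v-u|\ge r=\theta/r$, so their total weight is negligible. Therefore
\[
 \E_\xi S(u,\Delta;x^1)=\prod_{i=1}^k|B_i|\,
 \Big(\Delta\sum_{v\in\Omega}g(x_v-u)\Big)^k\langle\varphi\rangle_u+o(1).
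\]
Write $g$ on $[-r,r]$ as a mixture of indicators of intervals and apply
\eqref{e:reg}. Since $r^3\ll\theta$, the bracket equals $1+o(1)$. This proves the
first claim.

For the second, bound $D_k$ by the number of free $k$-tuples from $A$ that have
their levels in $[u,u+T\Delta]$ and a further element of $A$ in their span. By
Proposition~\ref{p:rel}(b) and \eqref{e:gram}, this number has conditional mean at
most $Cn^{k-c}(\Delta/s)^k=o(r^2)$. Markov's inequality and the same union bound
finish the proof.
\end{proof}

\section{Linear relations among configurations}\label{s:rel}

This section proves Proposition~\ref{p:rel}. We write $\Ent$ for Shannon entropy.

\begin{lemma}\label{l:ent}
Let $t\ge2$ and let $c_0,\dots,c_t$ be non-zero reals. There is $c>0$, depending
only on these numbers and on $q$, such that for every $A\subset\Omega$ the
equation $\sum_ic_iz_i=0$ has at most $|A|^{t-c}$ solutions in $A^{t+1}$.
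\end{lemma}

\begin{proof}
We first treat a single coordinate. Let $Z=(Z_0,\dots,Z_t)$ be a random element of
$\{-q,\dots,q\}^{t+1}$ with $\sum_ic_iZ_i=0$. We claim that
\begin{equation}\label{e:ent}
 \Ent(Z)\le\kappa\sum_{i=0}^t\Ent(Z_i)
\end{equation}
for some $\kappa<t/(t+1)$ that does not depend on the law of $Z$.

Any $t$ of the $Z_j$ determine the remaining one, so
$\Ent(Z)\le\sum_{j\ne i}\Ent(Z_j)$ for each $i$. Averaging over $i$ gives
\eqref{e:ent} with the constant $t/(t+1)$. Equality would force any $t$ of the
$Z_j$ to be independent. Then $c_i^2\Var Z_i=\sum_{j\ne i}c_j^2\Var Z_j$ for all
$i$. Summing over $i$ and using $t\ge2$ shows that $Z$ is deterministic. So the
ratio $\Ent(Z)/\sum_i\Ent(Z_i)$ is continuous and strictly less than $t/(t+1)$
away from the point masses.

Near the point mass at $z$, let $\varepsilon=\P[Z\ne z]$ and
$\varepsilon_i=\P[Z_i\ne z_i]\le\varepsilon$. Two solutions differ in at least two
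places, so $\sum_i\varepsilon_i\ge2\varepsilon$. Also
\[
 \Ent(Z)\le\varepsilon\log(1/\varepsilon)+C\varepsilon,\qquad
 \Ent(Z_i)\ge\varepsilon_i\log(1/\varepsilon).
\]
The upper limit of the ratio as $\varepsilon\to0$ is thus at most $1/2<t/(t+1)$.
Compactness gives \eqref{e:ent}.

Now let $Z$ be uniform on the set of solutions in $A^{t+1}$, which we may assume
is not empty. Let $Z^e=(Z_0^e,\dots,Z_t^e)$ collect the $e$-th coordinates. The
chain rule and \eqref{e:ent}, applied to the conditional laws, yield
\begin{align*}
 \Ent(Z)=\sum_e\Ent(Z^e\mid Z^{<e})
 &\le\kappa\sum_i\sum_e\Ent(Z^e_i\mid Z^{<e})\\
 &\le\kappa\sum_i\sum_e\Ent(Z^e_i\mid Z_i^{<e})\le\kappa(t+1)\log|A| .
\end{align*}
This is the claim, with $c=t-\kappa(t+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rel}]
Given a free tuple $v_1,\dots,v_m$, choose $m$ coordinates on which it is still
linearly independent. A configuration $w=\sum_i\alpha_iv_i$ is determined by these
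coordinates. This proves (a) with $C=(2q+1)^m$. It also shows that $(\alpha_i)$
lies in a finite set that depends only on $m$ and $q$.

For (b), fix $(\alpha_i)$ and let $t$ be the number of its non-zero entries. All
configurations have a coordinate equal to $1$, so $\sum_i\alpha_i=1$. If $w$ is
none of the $v_i$, this forces $t\ge2$. By Lemma~\ref{l:ent} there are at most
$|A|^{t-c}$ choices for $w$ and for the $v_i$ with $\alpha_i\ne0$. There are at
most $|A|^{m-t}$ choices for the other $v_i$.
\end{proof}

\section{Convergence of the level statistics}\label{s:conv}

\subsection{Statistics in one block}
For $u$ in a regular block $I$ put $y_i(u)=(H(v_i(u))-u)/\Delta_I$. In this
subsection $o(1)$ denotes a quantity whose maximum over the regular blocks tends
to zero in probability.

\begin{lemma}\label{l:block}
For bounded continuous $F$ and deterministic $\varphi:\Omega^k\to[0,1]$,
\[
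 \Av_I\big[F(y_1,\dots,y_k)\varphi(v_1,\dots,v_k)\big]
 =\E F\big((e_1+\dots+e_i)_{i\le k}\big)\Av_I\langle\varphi\rangle_u+o(1).
\]
\end{lemma}

\begin{proof}
Fix $T$, write $X=X(u,\Delta_I)$, and call $u$ \emph{bad} if $X$ is linearly
dependent. Let $Z_m$ be the number of free $m$-tuples from $X$. By
Proposition~\ref{p:comp}, $\Av_IZ_m=T^m+o(1)$.

Let $K>m$. If $X$ has rank at least $K$, each free $m$-tuple extends to at least
$(K-m)!$ free $K$-tuples. If the rank is less than $K$ and $u$ is bad, each free
$m$-tuple extends to an ordered basis of $X$, whose span contains a further
element of $X$. Hence
\[
 Z_m\one\{u\text{ bad}\}\le\frac{Z_K}{(K-m)!}+\sum_{j=m}^{K-1}D_j .
\]
Letting $M\to\infty$ and then $K\to\infty$, we obtain
\begin{equation}\label{e:bad}
 \Av_I\big[Z_m\one\{u\text{ bad}\}\big]=o(1),\qquad m\ge1 .
\end{equation}
The case $m=1$ shows that the bad points form a fraction $o(1)$ of $I$.

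Take disjoint intervals $B_1<\dots<B_k$ in $[0,\infty)$ and let $T=\sup B_k$. Let
$\mathcal A$ be the event that $|X|=k$ and $y_i\in B_i$ for all $i$. Let $S_j$ be
the sum \eqref{e:S} of order $k+j$, with $B_{k+1}=\dots=B_{k+j}=[0,T]$ and with
$\varphi$ acting on the first $k$ entries. If $u$ is not bad, every tuple of
distinct elements of $X$ is free. By the Bonferroni inequalities,
$\varphi(v_1,\dots,v_k)\one_{\mathcal A}$ then lies between any two consecutive
partial sums of $\sum_j(-1)^jS_j/j!$. Proposition~\ref{p:comp} and \eqref{e:bad}
give
\[
 \Av_I\big[\varphi(v_1,\dots,v_k)\one_{\mathcal A}\big]
 =e^{-T}\prod_{i=1}^k|B_i|\,\Av_I\langle\varphi\rangle_u+o(1).
\]
The factor $e^{-T}\prod|B_i|$ is the probability of $\mathcal A$ for the Poisson
process. Let the $B_i$ range over the cells of a fine partition of a long
interval. The resulting events are disjoint, and their total Poisson probability
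is as close to one as we wish. By the case $\varphi=1$, they cover most of $I$.
The lemma follows from the continuity of $F$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $I$ be a regular block, and put $\gamma_i=(E_{i+1}-E_i)/\Delta_I$, with
$\gamma_0=\infty$. Fix $a>0$. Splitting $I$ according to the first level above $u$
gives
\begin{multline*}
 \frac1a\Av_I\big[\one\{y_1\le a\}F(y_2-y_1,\dots,y_{k+1}-y_k)\big]\\
 =\frac1{\NN(I)}\sum_{E_i\in I}\frac{\min(a,\gamma_{i-1})}a\,
 F(\gamma_i,\dots,\gamma_{i+k-1})+o(1).
\end{multline*}
By Lemma~\ref{l:block}, the left side is
$a^{-1}(1-e^{-a})\,\E F(e_1,\dots,e_k)+o(1)$. The weights
$\min(a,\gamma_{i-1})/a$ are at most one, and the case $F=1$ shows that their mean
is $1-O(a)+o(1)$. Letting $a\to0$ we find
\[
 \frac1{\NN(I)}\sum_{E_i\in I}F(\gamma_i,\dots,\gamma_{i+k-1})=\E F(e_1,\dots,e_k)+o(1).
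\]
By \eqref{e:Delta} and tightness, $1/\Delta_I$ may be replaced by $\rho(E_i)$.
Finally, by Proposition~\ref{p:reg}(a), all but a fraction $o(1)$ of the levels of
any admissible interval lie in regular blocks contained in that interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
We return to the model without the appended coordinate. The results above remain
valid for it, with a translated grid of blocks.

Small dilations hardly change the law of $J$. Indeed, let $s=M^{-B-1}$. Comparing
the Gaussian laws of $(1+t)(J+sG)$ and $J+sG$ given $J$, we obtain for
$|t|\le1/2$
\[
 \TV((1+t)J,J)\le C/M+\P[|J|>M^B]+C|t|\,(M^B/s+M).
\]
Let $u$ be independent and uniform on $[E,E+\eta]$, and let $1+t=E/u$. Then
$|t|\le2\eta M^B$, so the right side tends to zero. We may therefore prove the
theorem for the couplings $(1+t)J$.

Since $H_0=0$, their spectrum seen from $E$ is the spectrum of $J$ seen from $u$,
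dilated by $1+t$. By \eqref{e:many} and Proposition~\ref{p:reg}(b), $u$ is w.h.p.\
regular for $J$. At a regular point the dilation changes $\rho$ by a factor
$1+o(1)$. It changes the microcanonical measure by $o(1)$ in total variation,
because the weights of the levels within $M\theta$ of $u$ change by a factor
$1+O(tM^2)$ and the others are negligible.

Given $J$, the grid, and the block containing $u$, the point $u$ is uniform in
that block, unless it is one of the two end blocks. The second claim now follows
from Lemma~\ref{l:block} and \eqref{e:Delta}. With $\varphi=1$ it gives
convergence of the point process on $[0,\infty)$. Within a regular block,
replacing $u$ by $u-T\Delta_I$ changes its law by $o(1)$. This gives convergence
on $[-T,\infty)$ for every $T$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{c:sg}]
Condition \eqref{e:A} is clear, and $\log M\asymp\log N$. We must verify
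\eqref{e:many}. Choose $m=\lfloor N^{1/10}\rfloor$ sites, pairwise non-adjacent in
the EA model. Denote their spins by $\sigma$ and the other spins by $\tau$. Sorting
the terms by the number of chosen sites they contain, write
\[
 H=H^-(\tau)+\sum_{i=1}^mh_i(\tau)\sigma_i+R(\tau,\sigma).
\]
The three parts depend on disjoint sets of couplings.

The variance of $H-H^-$ is $O(m)$, so w.h.p.\ $\max|H-H^-|\le C\sqrt{mN}$. Recall
that $\E\max H\asymp N$. By Gaussian concentration and symmetry, w.h.p.
\[
 \min H^-<E-cN\qquad\text{and}\qquad\max H^->E+cN .
\]
Let $\tau^i$ be $\tau$ with spin $i$ flipped, and fix a small $\varepsilon>0$.
Each signed sum of the differences $H^-(\tau^i)-H^-(\tau)$ has variance $O(N)$. If
$\tau$ and $\tau'$ differ in at most $\varepsilon N$ sites, then
$H^-(\tau)-H^-(\tau')$ has variance $O(\varepsilon N)$. Union bounds over at most
$4^N$ Gaussian variables show that w.h.p., for all such $\tau,\tau'$,
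\[
 \sum_i|H^-(\tau^i)-H^-(\tau)|\le CN,\qquad |H^-(\tau)-H^-(\tau')|\le C\sqrt\varepsilon N .
\]
Walk from a minimizer of $H^-$ toward a maximizer by single flips. While more than
$\varepsilon N$ sites remain to be flipped, one of them changes the energy by at
most $C/\varepsilon$, and we flip that one. When at most $\varepsilon N$ remain,
the energy exceeds $E$. So there is a $\tau$, depending only on $H^-$, with
$H^-(\tau)-E=O(1)$.

For this $\tau$ the $h_i$ are i.i.d.\ centered Gaussians with a variance
$\chi\asymp1$. The variance of $R(\tau,\sigma)$ is $O(m^2/N)$, so w.h.p.\
$\max_\sigma|R(\tau,\sigma)|\le1$. Condition on $H^-$ and $R$. Let $U$ count the
$\sigma$ with $\sigma_1=1$ and $|H(\tau,\sigma)-E|\le r$. Each $\sigma$ is counted
with probability $(1+o(1))\pi_0$, where $\pi_0=2r/\sqrt{2\pi\chi m}$.

Two configurations with overlap at most $m^{-1/4}$ in modulus are both counted
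with probability $(1+o(1))\pi_0^2$. The other distinct pairs form a fraction at
most $Ce^{-\sqrt m/2}$ of all pairs, and for them this probability is at most
$C\sqrt m\,\pi_0^2$. Hence $\Var U=o((\E U)^2)$, and w.h.p.\
$U\ge2^{m/2}\ge L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:xy}]
Let $\lambda_1<\dots<\lambda_M$ be the eigenvalues of the tridiagonal matrix with
diagonal $(a_i)$ and off-diagonal $(b_i)$. By the Jordan--Wigner transformation
\cite{LSM61}, the eigenvalues of \eqref{e:XY} are $\lambda\cdot v$,
$v\in\{0,1\}^M$. The $\lambda_i$ are bounded, so we only need the last condition in
\eqref{e:A} for $J=\lambda$.

We use two known facts. The first is Minami's estimate \cite{Min96,CGK09}: an
interval $I$ contains two of the $\lambda_i$ with probability at most $C(M|I|)^2$.
So the smallest gap $g$ is at least $M^{-4}$, except with probability $C/M^2$. For
the second, let $\mu=\sum_kw_k\delta_{\lambda_k}$ be the spectral measure at the
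first site. The map $(a,b)\mapsto(\lambda,w)$ is a diffeomorphism onto the set of
increasing $\lambda$ and positive probability vectors $w$. It takes Lebesgue
measure in $z=(a,\log b)$ to the product of $\d\lambda$ with a measure in $w$
\cite[Section 2]{DE02}. Consequently the map $T_y$ induced by
$(\lambda,w)\mapsto(\lambda+y,w)$ preserves Lebesgue measure in $z$.

We bound the displacement under $T_y$. Let $p_n$, $0\le n<M$, be the orthonormal
polynomials of $\mu$. The monic polynomial of degree $n$ has norm $b_1\cdots b_n$
and second coefficient $-(a_1+\dots+a_n)$. Differentiating the orthogonality
relations at fixed $w$ gives, for $1\le n<M$,
\[
 \partial_{\lambda_k}\log(b_1\cdots b_n)=w_k(p_np_n')(\lambda_k),\qquad
 \partial_{\lambda_k}(a_1+\dots+a_n)=b_nw_k(p_{n-1}p_n)'(\lambda_k).
\]
Also $\partial_{\lambda_k}(a_1+\dots+a_M)=1$.

For $n\le m$, the number $w_kp_n'(\lambda_k)p_m(\lambda_k)$ is the residue at
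$\lambda_k$ of
\[
 p_n'(\zeta)\int\frac{p_m(x)}{\zeta-x}\,\mu(\d x)
 =\frac{p_n'(\zeta)}{p_n(\zeta)}\int\frac{p_n(x)p_m(x)}{\zeta-x}\,\mu(\d x),
\]
where the equality follows from orthogonality. The left side has poles only at
the $\lambda_i$. Choose a circle around $\lambda_k$, with radius in $[g/4,g/2]$,
at distance at least $g/10M$ from the zeros of $p_n$. On it the right side is at
most $CM^2/g^2$, so the residue is at most $CM^2/g$. The one remaining term is
controlled by the Christoffel--Darboux formula,
\[
 b_nw_k(p_n'p_{n-1}-p_{n-1}'p_n)(\lambda_k)=w_k\sum_{j<n}p_j(\lambda_k)^2\in[0,1].
\]
Along the path $\lambda+ty$, $0\le t\le1$, the $b_n$ are at most the norm of the
matrix, and so stay bounded. Thus, if $g\ge M^{-4}$ and $|y|\le M^{-5}$, then
$|T_yz-z|_\infty\le\varepsilon:=CM^7|y|$.

Let $f$ be the density of $z$, and let $f_\varepsilon(z)$ be its infimum over the
cube of radius $\varepsilon$ around $z$. Since $f$ is a product of densities of
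bounded variation, $\int f_\varepsilon\ge1-CM\varepsilon$. For any Borel set $V$,
the change of variables $T_y$ gives
\[
 \P[\lambda\in V]\ge\int\one\{g\ge M^{-4},\ \lambda+y\in V\}\,f(T_yz)\,\d z
 \ge\P[\lambda+y\in V]-\frac C{M^2}-CM\varepsilon .
\]
Hence \eqref{e:A} holds with $B=10$, and Theorem~\ref{t:main} applies.
\end{proof}

\end{document}
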